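\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Rank}{\operatorname{Rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Riesz basis from the eigenvalue equation]{A short proof of the Riesz
basis theorem for singular perturbations of harmonic oscillator type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A55, 47A70, 34L10}
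\keywords{non-self-adjoint operators, Riesz basis, local form subordination,
Gershgorin theorem, Fredholm alternative}

\begin{abstract}
We give a short proof of the theorem of Mityagin and Siegl that a locally
subordinate form perturbation of a positive self-adjoint operator with simple,
uniformly separated eigenvalues has a Riesz basis of root vectors. One
inequality, read off from the eigenvalue equation, both localizes the spectrum
and bounds each coordinate of the eigenvectors. It follows that the root vectors
are the images of the unperturbed ones under a compact perturbation of the
identity, and the Fredholm alternative finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a self-adjoint operator in a complex Hilbert space $\cH$ having an
orthonormal basis of eigenvectors $\{\psi_n\}_{n\in\N}$ with
\begin{equation}\label{ass.A}
A\psi_n=\mu_n\psi_n,\qquad \mu_1>0,\qquad \mu_{n+1}-\mu_n\geq\Delta>0,
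\qquad n\in\N.
\end{equation}
We study the form sum $T$ of $A$ and a sesquilinear form $b$, not necessarily
symmetric, which is \emph{locally subordinate} to $A$: for some $\alpha>0$ and
$M_b>0$,
\begin{equation}\label{ass.b}
|b(\psi_j,\psi_k)|\leq\omega_j\omega_k,\qquad
\omega_k:=M_b^{1/2}k^{-\alpha},\qquad j,k\in\N.
\end{equation}
The model case is the harmonic oscillator with a complex $\delta$ potential.
Mityagin and Siegl \cite{MS16} proved that under these assumptions a single
bounded similarity transforms the Riesz projections of $T$, the first few being
grouped together, into those of $A$. Our aim is a simpler proof of this theorem,
for all $\alpha>0$ and all $M_b$.

Local subordination was first used for operator perturbations, by Adduci and
Mityagin \cite{AM1,AM2} and by Shkalikov \cite{Sh10}; see also the survey
\cite{Sh16}. For forms, the closest earlier proofs are the following three.
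The original one \cite{MS16} estimates the differences of the perturbed and
unperturbed projections by contour integrals of a factorized resolvent. It then
applies Kato's similarity criterion for families of projections
\cite[Lem.~V.4.17a]{Kato}.

The simplified proof in \cite{MS19} avoids that criterion. It expands the
eigenvectors of $T$ and $T^*$ in contour integrals, to an order depending on
$\alpha$, and shows that both systems satisfy a Bessel inequality. Their
completeness is obtained from a theorem on operators with resolvent in a
Schatten class, and a characterization of Riesz bases
\cite[Thm.~VI.2.1]{GK} gives the result.

The most general proof is in \cite{MS26}, which builds on \cite{MS25}. There the
Neumann series of the resolvent is integrated and estimated term by term.
Completeness is again a separate step, which follows Motovilov and Shkalikov
\cite{MoSh}, and a criterion for Riesz systems of projections is applied at the
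end.

We work with the eigenvalue equation instead of the resolvent. If $Tf=\lambda f$
and $f=\sum_k f_k\psi_k$, then \eqref{ass.b} gives at once
\[
|\lambda-\mu_k|\,|f_k|\leq\omega_k\sum_{j}\omega_j|f_j|,\qquad k\in\N.
\]
Multiply this by $\omega_k/|\lambda-\mu_k|$. The proof consists of three
observations.
\begin{enumerate}[a)]
\item The sum over all $k$ localizes the spectrum.
\item The sum over $k\neq n$ bounds every coordinate of the $n$-th eigenvector
$\phi_n$.
\item By these bounds, $\psi_n\mapsto\phi_n$ is a compact perturbation of the
identity. It is injective, hence invertible.
\end{enumerate}
No contour integral has to be estimated, and completeness of the root system
comes out as a consequence.

The tools are classical. Step a), with the counting of eigenvalues by
continuity, is a weighted form of Gershgorin's argument \cite{Ger}; see
\cite{FL} for infinite matrices. Step c) is the usual proof of Bari's theorem on
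quadratically close systems \cite[Chap.~VI, \S2]{GK}, with a compact operator in
place of a Hilbert--Schmidt one. Similarities of the form $I+X$ are also the
object of the method of similar operators, where they are found by a fixed point
argument; see \cite{BKU}. From \cite{MS16} we take the sum
$\sum_k\omega_k^2/|z-\mu_k|$ as the controlling quantity, the shape of the
localization set, and the deformation that gives the ranks. Our Cauchy--Schwarz
estimate in c) is the Schur test \cite[Thm.~5.2]{HS} with the weights
$\omega_k$, which were used for a similar matrix in \cite{MS19}. What we add is
the direct bound b), its combination with c), and a short treatment of the
controlling sum. No result of \cite{MS16,MS19,MS25,MS26} is used.

Section~\ref{sec.def} defines $T$ and lists the textbook facts that we need.
The theorem is proved in Section~\ref{sec.main}, with the help of one elementary
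lemma from Section~\ref{sec.lem}. Section~\ref{sec.ex} contains examples,
including more general gaps and weights, and Section~\ref{sec.concl} comments on
the scope of the method.

\section{Definition of the operator and preliminaries}
\label{sec.def}

After dividing $A$ and $b$ by $\Delta$, we may assume that $\Delta=1$. Inner
products and forms are linear in the first argument. For $f\in\cH$ and $z\in\C$
put $f_k:=\langle f,\psi_k\rangle$ and
\begin{equation}\label{sigma.def}
\ell(f):=\sum_{k=1}^\infty\omega_k|f_k|,\qquad
\sigma(z):=\sum_{k=1}^\infty\frac{\omega_k^2}{\max\{|z-\mu_k|,1/2\}}.
\end{equation}
The decay of $\omega_k$ enters only through the following property, proved in
Lemma~\ref{lem.sigma}:
\begin{equation}\label{sigma.0}
\|\sigma\|_\infty:=\sup_{z\in\C}\sigma(z)<\infty,\qquad
\lim_{|z|\to\infty}\sigma(z)=0.
\end{equation}

Let $a(f,g):=\langle A^{1/2}f,A^{1/2}g\rangle$ on $\Dom(a):=\Dom(A^{1/2})$. Fix
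$c\geq1$ with $\sigma(-c)\leq1/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ell.a}
\ell(f)^2\leq\sigma(-c)\sum_{k}(\mu_k+c)|f_k|^2
\leq\tfrac12\|(A+c)^{1/2}f\|^2,\qquad f\in\Dom(a).
\end{equation}
As in \cite{MS16}, $b$ is understood to be the form on $\Dom(a)$ given by its
matrix, $b(f,g)=\sum_{j,k}f_j\overline{g_k}\,b(\psi_j,\psi_k)$. The series
converges absolutely and
\begin{equation}\label{b.ell}
|b(f,g)|\leq\ell(f)\ell(g),\qquad f,g\in\Dom(a).
\end{equation}

By \eqref{ell.a} and \eqref{b.ell}, the forms $a+sb$, $0\leq s\leq1$, are closed
and sectorial on $\Dom(a)$. Let $T_s$ be the associated operators
\cite[Thms.~VI.1.33, VI.2.1]{Kato}. Thus $T_sf=u$ means that $f\in\Dom(a)$ and
\begin{equation}\label{T.def}
a(f,g)+s\,b(f,g)=\langle u,g\rangle\qquad\text{for all }g\in\Dom(a).
\end{equation}
We have $T_0=A$, and the perturbed operator is $T:=T_1$.

The operator $K:=(A+c)^{-1/2}$ is compact and maps $\cH$ onto $\Dom(a)$. The
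relation $\langle Bx,y\rangle=b(Kx,Ky)$ defines an operator $B$ with
$\|B\|\leq1/2$. Substituting $f=Kx$ and $g=Ky$ in \eqref{T.def} gives the
standard formula
\[
R_s:=(T_s+c)^{-1}=K(I+sB)^{-1}K.
\]
Hence $T_s$ has compact resolvent and its spectrum consists of eigenvalues.
Moreover, $(z-T_s)^{-1}=R_s((z+c)R_s-I)^{-1}$ is norm continuous in $(s,z)$ on
the set where $z$ is not an eigenvalue of $T_s$.

We use three further facts, all of which can be found in
\cite[Chaps.~I, III]{Kato}.
\begin{enumerate}[(F1)]
\item For an operator with compact resolvent, the Riesz projection of a finite
set of eigenvalues has finite rank, and its range is spanned by the
corresponding root vectors. The projections of two disjoint sets have product
zero.
\item The rank is constant along a norm continuous path of projections.
\item (Fredholm alternative.) If $X$ is compact and $I+X$ is injective, then
$I+X$ has a bounded inverse defined on all of $\cH$.
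\end{enumerate}

\section{Main results}
\label{sec.main}

For $N\in\N$ and $h>1$ define
\begin{equation}\label{Pi.def}
\begin{aligned}
\Pi_0&:=\{z\in\C:\ -h<\Re z<\mu_N+1/2,\ |\Im z|<h\},\\
\Pi_n&:=\{z\in\C:\ |z-\mu_n|<1/2\},\quad n\in\N,
\qquad\quad \Pi:=\Pi_0\cup\bigcup_{n>N}\Pi_n.
\end{aligned}
\end{equation}
The sets forming $\Pi$ are open and disjoint, so their boundaries do not meet
$\Pi$. The discs $\Pi_1,\dots,\Pi_N$ lie in $\Pi_0$. We take any $N$ and $h$
such that
\begin{equation}\label{ass.Nh}
\sigma(z)<1\qquad\text{for all }z\notin\Pi.
\end{equation}
By \eqref{sigma.0}, this holds whenever $N$ and $h$ are large enough.

\begin{proposition}\label{prop.loc}
Assume \eqref{ass.A}, \eqref{ass.b} and \eqref{ass.Nh}. Then the spectrum of $T$
lies in $\Pi$, and the Riesz projections
\[
S_N:=\frac1{2\pi\ii}\int_{\partial\Pi_0}(z-T)^{-1}\,\dd z,\qquad
P_n:=\frac1{2\pi\ii}\int_{\partial\Pi_n}(z-T)^{-1}\,\dd z,\quad n>N,
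\]
satisfy $\Rank S_N=N$ and $\Rank P_n=1$.
\end{proposition}

\begin{proof}
Let $0\leq s\leq 1$ and $T_sf=\lambda f$ with $f\neq0$. Then $0<\ell(f)<\infty$
by \eqref{ell.a}. The choice $g=\psi_k$ in \eqref{T.def} gives
$(\lambda-\mu_k)f_k=s\,b(f,\psi_k)$, so by \eqref{b.ell}
\begin{equation}\label{key}
|\lambda-\mu_k|\,|f_k|\leq\omega_k\,\ell(f),\qquad k\in\N.
\end{equation}
If $\lambda\notin\Pi$, then $|\lambda-\mu_k|\geq1/2$ for all $k$. Multiplying
\eqref{key} by $\omega_k/|\lambda-\mu_k|$ and summing over $k$, we get
$\ell(f)\leq\sigma(\lambda)\ell(f)$, contrary to \eqref{ass.Nh}.

Thus every $T_s$ has its spectrum in $\Pi$, and its Riesz projections for the
above contours depend continuously on $s$. By (F2), their ranks for $T_1=T$ are
the same as for $T_0=A$.
\end{proof}

Let $P_n^0:=\langle\cdot,\psi_n\rangle\psi_n$ and $S_N^0:=P_1^0+\dots+P_N^0$.

\begin{theorem}\label{thm.RB}
Assume \eqref{ass.A}, \eqref{ass.b} and \eqref{ass.Nh}. Then there is a bounded,
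boundedly invertible operator $W$, with $W-I$ compact, such that
\[
WS_NW^{-1}=S_N^0,\qquad WP_nW^{-1}=P_n^0,\quad n>N.
\]
Moreover, $\cH$ has a Riesz basis $\{\phi_n\}_{n\in\N}$ of root vectors of $T$,
in which $\phi_n$ is an eigenvector for every $n>N$.
\end{theorem}

\begin{proof}
Let $\phi_1,\dots,\phi_N$ be a basis of $\Ran S_N$ consisting of root vectors.
For $n>N$ let $\phi_n$ span $\Ran P_n$, so that $T\phi_n=\lambda_n\phi_n$ with
$\lambda_n\in\Pi_n$. By \eqref{sigma.0}, there is $m\geq N$ such that
$\sigma(\lambda_n)\leq1/2$ for all $n>m$.

\emph{Step 1: coordinates of the eigenvectors.} Let $n>m$. Since
$\lambda_n\in\Pi_n$,
\begin{equation}\label{dist}
|\lambda_n-\mu_k|\geq\tfrac12|\mu_n-\mu_k|\geq\tfrac12,\qquad k\neq n.
\end{equation}
Apply \eqref{key} to $f=\phi_n$ and sum as before, but leave out $k=n$. This
gives
\[
\ell(\phi_n)\leq\omega_n|\langle\phi_n,\psi_n\rangle|+\tfrac12\ell(\phi_n).
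\]
Hence $\langle\phi_n,\psi_n\rangle\neq0$, and we normalize $\phi_n$ by
$\langle\phi_n,\psi_n\rangle=1$. Then $\ell(\phi_n)\leq2\omega_n$, and
\eqref{key} and \eqref{dist} yield
\begin{equation}\label{coord}
|\langle\phi_n,\psi_k\rangle|\leq\frac{4\,\omega_n\omega_k}{|\mu_n-\mu_k|},
\qquad n>m,\quad k\neq n.
\end{equation}

\emph{Step 2: compactness.} Define $X$ on finite linear combinations of the
$\psi_n$ by $X\psi_n:=\phi_n-\psi_n$. Let $u=\sum_{n>m}u_n\psi_n$ be a finite
sum. We have $\langle X\psi_n,\psi_n\rangle=0$ for $n>m$, so \eqref{coord} and
the Cauchy--Schwarz inequality give, for every $k\in\N$,
\[
|\langle Xu,\psi_k\rangle|^2
\leq16\,\omega_k^2\Bigg(\sum_{n\neq k}\frac{\omega_n|u_n|}{|\mu_n-\mu_k|}\Bigg)^2
\leq16\,\omega_k^2\,\sigma(\mu_k)\sum_{n\neq k}\frac{|u_n|^2}{|\mu_n-\mu_k|}.
\]
Summing over $k$, we obtain
\[
\|Xu\|^2\leq16\,\|\sigma\|_\infty\sum_{n>m}\sigma(\mu_n)|u_n|^2.
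\]
Only finitely many $\psi_n$ have been left out, so $X$ extends to a bounded
operator on $\cH$, and for $j\geq m$
\[
\|X-XS_j^0\|^2\leq16\,\|\sigma\|_\infty\sup_{n>j}\sigma(\mu_n).
\]
By \eqref{sigma.0}, $X$ is the norm limit of the finite rank operators $XS_j^0$.
Hence it is compact.

\emph{Step 3: invertibility.} The operator $U:=I+X$ maps $\psi_n$ to $\phi_n$
for all $n$. By (F1), the identities
\begin{equation}\label{intertw}
S_NU=US_N^0,\qquad P_nU=UP_n^0,\quad n>N,
\end{equation}
hold on each $\psi_k$, and therefore on $\cH$. If $Uu=0$, they give
$\sum_{n\leq N}u_n\phi_n=0$ and $u_n\phi_n=0$ for $n>N$, whence $u=0$. By (F3),
$U$ is boundedly invertible, so $\{\phi_n\}=\{U\psi_n\}$ is a Riesz basis. By
\eqref{intertw}, the operator $W:=U^{-1}=I-U^{-1}X$ has the required properties.
\end{proof}

\begin{remark}
Theorem~\ref{thm.RB} contains the main theorem of \cite{MS16}, where our $N$ is
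called $N+1$. The conditions imposed there on $N$ and $h$ are chosen to make
$\sigma\leq1/2$ outside $\Pi$, so they imply \eqref{ass.Nh}. The right edge of
$\Pi_0$ is written there as $N+3/2$, which suits $\mu_k=k$. In general it has to
be read as $\mu_{N+1}+1/2$, in agreement with \cite[Eq.~(3.1)]{MS19} and
\eqref{Pi.def}.
\end{remark}

\begin{remark}
The term $k=n$ of \eqref{key}, which was left out in Step 1, gives the finer
localization $|\lambda_n-\mu_n|\leq2\omega_n^2=2M_b\,n^{-2\alpha}$ for $n>m$.
\end{remark}

\section{A technical lemma}
\label{sec.lem}

\begin{lemma}\label{lem.sigma}
Assume \eqref{ass.A} with $\Delta=1$, and let $\omega_k$ be as in \eqref{ass.b}.
Then $\sigma$ is bounded on $\C$ and $\sigma(z)\to0$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
Each term of the series for $\sigma$ is bounded and tends to zero at infinity,
so it suffices to show that the series converges uniformly on $\C$. Take
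$p,q\in(1,\infty)$ with $2\alpha p>1$ and $1/p+1/q=1$. For each integer
$j\geq0$, at most two indices $k$ satisfy $j\leq|\Re z-\mu_k|<j+1$. Thus
H\"older's inequality gives
\[
\sum_{k>n}\frac{\omega_k^2}{\max\{|z-\mu_k|,1/2\}}
\leq\Big(\sum_{k>n}\omega_k^{2p}\Big)^{1/p}
\Big(2^{q+1}+2\sum_{j\geq1}j^{-q}\Big)^{1/q}.
\]
The right side does not depend on $z$ and tends to zero as $n\to\infty$.
\end{proof}

This completes the proof of Theorem~\ref{thm.RB}.

\section{Examples}
\label{sec.ex}

\subsection{$\delta$ potential}
Let $A=-\dd^2/\dd x^2+x^2$ in $L^2(\R)$ and
$b(f,g)=\nu f(x_0)\overline{g(x_0)}$, where $\nu\in\C$ and $x_0\in\R$. This form
is continuous on $\Dom(a)\subset W^{1,2}(\R)$, so it is given by its matrix. The
Hermite functions satisfy $\psi_n(x_0)=O(n^{-1/4})$, see \cite[p.~700]{AW}.
Hence Theorem~\ref{thm.RB} applies with $\alpha=1/4$.

In this example the squares of the bounds \eqref{coord} are not summable, even
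along $k=n+1$. This is why Step 2 aims at compactness of $X$ and not at the
Hilbert--Schmidt property required in Bari's theorem.

\subsection{General gaps and weights}
For simple eigenvalues, the same proof works under the hypothesis of
\cite{MS26}. Apart from the compactness of $W-I$, the following statement is a
special case of the results there.

\begin{proposition}\label{prop.gen}
Replace the gap condition in \eqref{ass.A} by $\mu_1<\mu_2<\cdots\to\infty$, and
put $r_n:=\frac12\min_{k\neq n}|\mu_n-\mu_k|$. Suppose that
$|b(\psi_j,\psi_k)|\leq\omega_j\omega_k$, where $\omega_k>0$,
$\sum_k\omega_k^2/\mu_k<\infty$ and
\[
\varepsilon_n:=\frac{\omega_n^2}{r_n}
+\sum_{k\neq n}\frac{\omega_k^2}{|\mu_n-\mu_k|}\to0,\qquad n\to\infty.
\]
In \eqref{sigma.def} and \eqref{Pi.def} replace $1/2$ by $r_k$, $r_N$ and $r_n$,
respectively, and require $h>\max_{k\leq N}r_k$. Then \eqref{sigma.0},
Proposition~\ref{prop.loc} and Theorem~\ref{thm.RB} remain valid.
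\end{proposition}

\begin{proof}
All $\varepsilon_n$ are finite. Let $V_n$ be the set of $z\in\C$ for which
$\mu_n$ is a nearest eigenvalue of $A$. On $V_n$ we have
$|z-\mu_k|\geq|\mu_n-\mu_k|/2$, so each term of $\sigma(z)$ is at most twice the
corresponding term of $\varepsilon_n$. Hence $\sigma\leq2\varepsilon_n$ on
$V_n$. By dominated convergence, also $\sigma(z)\to0$ as $|z|\to\infty$ within
any fixed $V_n$. The sets $V_n$ cover $\C$ and $\varepsilon_n\to0$, so
\eqref{sigma.0} follows.

Two changes are needed in Sections~\ref{sec.def} and~\ref{sec.main}. We take
$c\geq r_1$, so that $\mu_k+c\geq r_k$ for all $k$ and \eqref{ell.a} holds. The
lower bound $1/2$ for $|\lambda-\mu_k|$ after \eqref{key}, and the last member
of \eqref{dist}, become $r_k$.
\end{proof}

\subsection{Logarithmic decay}
Assume \eqref{ass.A} with $\Delta=1$, and let $\omega_k=C(\log(k+1))^{-\beta}$
with $\beta>1/2$. Using $|\mu_n-\mu_k|\geq|n-k|$ and splitting the sum at $n/2$
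and $2n$, we find
\[
\varepsilon_n\leq\frac2n\sum_{k\leq n/2}\omega_k^2
+O\big((\log n)^{1-2\beta}\big)+2\sum_{k>2n}\frac{\omega_k^2}{k}\to0.
\]
Thus Proposition~\ref{prop.gen} also covers the logarithmic variant (4A) of the
theorem, which is indicated in \cite{MS16} for $\beta>3/2$.

\section{Conclusions}
\label{sec.concl}

The proof is short because the majorant $\omega_j\omega_k$ in \eqref{ass.b} has
rank one. The whole effect of $b$ on an eigenvector $f$ is then controlled by
the single number $\ell(f)$, which satisfies a linear scalar inequality. Solving
this inequality replaces the resolvent estimates and expansions of the earlier
proofs. The Fredholm alternative replaces Kato's criterion in \cite{MS16}, and
both the completeness argument and the basis criterion in \cite{MS19,MS26}.

Step 1 uses that $\Ran P_n$ is spanned by one eigenvector. The argument as given
therefore does not cover the case of arbitrary multiplicities treated in
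\cite{MS26}.

\end{document}
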